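\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[The commutative core from the defining relations]{The commutative core of a Leavitt path algebra from the defining relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary graph and $R$ a commutative ring with identity. Gil Canto and Nasr-Isfahani proved that the commutative core of the Leavitt path algebra $L_R(E)$ is the centralizer of the diagonal, hence a maximal commutative subalgebra, and that it detects injectivity of homomorphisms. We deduce both theorems from one short computation with paths, which isolates a term in a sum of monomials. No groupoid model, conditional expectation or earlier uniqueness theorem is needed.
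\end{abstract}

\maketitle

\section{Introduction}

A directed graph $E$ and a commutative ring $R$ with identity determine an $R$-algebra $L_R(E)$, the Leavitt path algebra. The construction goes back to \cite{AA1} and \cite{AMP}, which treat row-finite graphs and coefficients in a field. Infinite emitters were admitted in \cite{AA2}, and rings of coefficients in \cite{T}.

Many theorems about these algebras have a model in the theory of graph $C^*$-algebras. Following the work of Nagy and Reznikoff \cite{NR} on $C^*(E)$, Gil Canto and Nasr-Isfahani \cite{GN} studied the commutative core $M_R(E)$, the subalgebra generated by those monomials $\alpha\beta^*$ which are normal. They proved that it is the centralizer of the diagonal and a maximal commutative subalgebra \cite[Theorem 4.13]{GN}. Their proof builds a representation on essentially aperiodic trails, shows it faithful by the Graded Uniqueness Theorem, and uses it to construct a conditional expectation onto the core. A separate argument, resting on the Reduction Theorem, shows that a homomorphism which is injective on $M_R(E)$ is injective \cite[Theorem 5.2]{GN}.

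The shortest proof of maximality for arbitrary graphs that we know of is that of Hazrat and Li \cite{HL}. It is a brief computation in the Steinberg algebra of an ample groupoid. To apply it to $L_R(E)$, one needs the boundary path groupoid with its topology, the theorem that its Steinberg algebra is isomorphic to $L_R(E)$, and the identification of $M_R(E)$ with the algebra of the interior of the isotropy. The uniqueness theorem also has a groupoid version \cite[Theorem 3.1]{CEP}.

The work closest to ours is that of Clark, Gil Canto and Nasr-Isfahani on Kumjian-Pask algebras \cite[Theorem 4.6]{CGN}. They write an element of the centralizer in the normal form of \cite[Lemma 4.2]{ACHR}, in which all ghost paths have the same length, and examine its terms separately. Their proof also uses a model of the diagonal as functions on infinite paths. In the case of graphs it requires that there be no sinks and no infinite emitters, since otherwise the normal form need not exist; they point out that it does not yield the results of \cite{GN}.

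Here we keep the idea of examining terms, and obtain a proof for all graphs that works directly with the defining relations. There are two simplifications. First, it is enough to isolate \emph{one} term, and this can be done in any graph. The same computation then gives the uniqueness theorem. Second, each normal monomial commutes with the entire centralizer of the diagonal, for a one-line reason. This replaces the case analysis that proves commutativity of the core in \cite{GN}.

Section 2 fixes notation and includes proofs of the few standard facts that we use. In Section 3 we introduce expanded sums and show how to isolate a term (Lemma \ref{Isolation}).

Section 4 contains the main result, Theorem \ref{Maximal}, which states that $M_R(E)$ is the centralizer of the diagonal and is maximal commutative.

In Section 5 we prove the general uniqueness theorem (Theorem \ref{Uniqueness}). After Lemma \ref{Isolation}, all that is left is to remove closed paths by means of their exits. That step is the familiar one from \cite[Proposition 3.1]{AMMS} and from Brownlowe and S{\o}rensen \cite[Section 3]{BS}, whose Theorem 3.1 is essentially the equivalence of (i) and (iii) in Theorem \ref{Uniqueness}.

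\section{Preliminaries}

Throughout, $R$ is a commutative ring with identity. We assume $R\neq0$, as otherwise there is nothing to prove. Also $E=(E^0,E^1,r,s)$ is a directed graph, with no restriction on its cardinality. A vertex is a \emph{sink} if it emits no edge, an \emph{infinite emitter} if it emits infinitely many, and \emph{regular} otherwise.

A \emph{path} is a vertex, of length $0$, or a sequence of edges $\alpha=e_1\dots e_n$ with $r(e_i)=s(e_{i+1})$, of length $l(\alpha)=n$. Two paths are \emph{comparable} if one is an initial segment of the other. A \emph{closed path at $v$} is a path $e_1\dots e_n$ of positive length from $v$ to $v$. It is a \emph{cycle} if the vertices $s(e_i)$ are distinct. An \emph{exit} for it is an edge $f$ such that, for some $i$, $s(f)=s(e_i)$ and $f\ne e_i$.

\begin{definition}
The \emph{Leavitt path algebra} $L=L_R(E)$ is the $R$-algebra with generators $v$ $(v\in E^0)$ and $e,e^*$ $(e\in E^1)$, subject to these relations:
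\begin{enumerate}
\item the vertices are pairwise orthogonal idempotents;
\item $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$;
\item $e^*e=r(e)$, and $e^*f=0$ for distinct edges $e,f$;
\item $v=\sum_{s(e)=v}ee^*$ whenever $v$ is regular.
\end{enumerate}
\end{definition}

The relations are preserved by the $R$-linear involution which fixes the vertices and exchanges $e$ and $e^*$. They are also homogeneous when $v,e,e^*$ are given degrees $0,1,-1$. Thus $L$ is a $\mathbb Z$-graded algebra with involution. For paths $\alpha$ and $\beta$, relations (1)--(3) give
\begin{equation}\label{Product}
\alpha^*\beta=
\begin{cases}
\gamma & \text{if } \beta=\alpha\gamma,\\
\gamma^* & \text{if } \alpha=\beta\gamma,\\
0 & \text{if $\alpha$ and $\beta$ are not comparable.}
\end{cases}
\end{equation}
Hence $L$ is spanned by the \emph{monomials} $\alpha\beta^*$ with $r(\alpha)=r(\beta)$. A monomial $m=\alpha\beta^*$ satisfies $mm^*=\alpha\alpha^*$, $m^*m=\beta\beta^*$ and $mm^*m=m$.

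The next two lemmas are well known; see \cite{T} and \cite[Chapter 2]{AAS}.

\begin{lemma}\label{Nonzero}
If $\gamma$ is a path and $0\neq t\in R$, then $t\gamma\ne0$ in $L$.
\end{lemma}

\begin{proof}
Take the free $R$-module on the set of all infinite paths $e_1e_2\dots$ and all paths ending at a sink. Let $v$ fix the basis elements starting at $v$, let $e$ send $\tau$ to $e\tau$ when $s(\tau)=r(e)$, and let $e^*$ send $e\tau$ to $\tau$. In each case the other basis elements go to $0$. Relations (1)--(4) hold, so $L$ acts on this module. Some basis element $\tau$ starts at $r(\gamma)$, and $t\gamma$ sends it to $t(\gamma\tau)\neq0$.
\end{proof}

\begin{lemma}\label{Closed}
Let $\lambda$ be a closed path at $v$.
\begin{itemize}
\item[(i)] If $\lambda$ has an exit, then $\lambda^*\gamma=\gamma^*\lambda=0$ for some path $\gamma$ starting at $v$.
\item[(ii)] Otherwise $\lambda$ is a power of a cycle $c$ without exits, $cc^*=c^*c=v$, and $q\mapsto q(c)$ is an isomorphism of $R[z,z^{-1}]$ onto $vLv$. Here $c^0=v$ and $c^{-1}=c^*$.
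\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\lambda=e_1\dots e_n$ has an exit $f\neq e_i$ at $s(e_i)$, take $\gamma=e_1\dots e_{i-1}f$.

(ii) Each vertex of $\lambda$ emits exactly one edge. So the shortest closed path $c$ at $v$ is a cycle without exits, and every path starting at $v$ has the form $c^i\delta$, where $\delta$ is a proper initial segment of $c$ determined by the range of the path. In particular $\lambda$ is a power of $c$. Relation (4) gives $ee^*=s(e)$ for each edge $e$ of $c$, so $cc^*=\delta\delta^*=v$. Therefore $vLv$ is spanned by the elements $c^i\delta(c^j\delta)^*=c^{i-j}$. The powers of $c$ have distinct degrees, so they are linearly independent by Lemma \ref{Nonzero}.
\end{proof}

\section{Expanded sums}

We apply relation (4) to make the ghost paths in a sum as nearly equal in length as the graph allows.

\begin{definition}
A finite linear combination of monomials $\sum_i t_i\alpha_i\beta_i^*$ is an \emph{expanded sum} if the $t_i$ are non-zero, the pairs $(\alpha_i,\beta_i)$ are distinct, and $r(\beta_i)$ is not regular whenever $\beta_i$ is shorter than some $\beta_j$.
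\end{definition}

\begin{remark}\label{Expand}
Every $x\in L$ is an expanded sum, possibly empty. Indeed, write $x$ as a combination of monomials $\alpha\beta^*$ with $l(\beta)\le n$. Replace each one having $l(\beta)<n$ and $r(\beta)$ regular by $\sum_{s(e)=r(\beta)}(\alpha e)(\beta e)^*$. After at most $n$ rounds no such monomial is left. Now collect terms with the same pair $(\alpha,\beta)$ and discard those with coefficient zero. Note also that deleting terms from an expanded sum leaves an expanded sum.
\end{remark}

The following lemma is the tool for both theorems. At an infinite emitter it uses the usual device of choosing an edge that has not yet appeared.

\begin{lemma}\label{Isolation}
Let $x=\sum_i t_i\alpha_i\beta_i^*$ be a non-empty expanded sum. Then there are a term $t\alpha\beta^*$ of the sum and a path $\varepsilon$ starting at $r(\beta)$ such that
\begin{equation}\label{Shape}
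(\alpha\varepsilon)^*\,x\,(\beta\varepsilon)=tv+\sum_{j=1}^{h}u_j\lambda_j,
\end{equation}
where $v=r(\varepsilon)$, $h\geq0$, $u_j\in R$, and the $\lambda_j$ are closed paths at $v$. Moreover, $\varepsilon$ is either a vertex or an edge occurring in neither $\alpha$ nor $\beta$.
\end{lemma}

\begin{proof}
Let $\beta$ be a shortest path among the $\beta_i$, and let $\alpha$ be a shortest path among the $\alpha_i$ with $\beta_i=\beta$. If $r(\beta)$ is an infinite emitter, let $\varepsilon$ be an edge emitted by it which occurs in no $\alpha_i$ or $\beta_i$. Otherwise let $\varepsilon=r(\beta)$.

We claim that $\beta_i^*\beta\varepsilon=0$ whenever $\beta_i\neq\beta$. Since $\beta$ is shortest, this follows from \eqref{Product} unless $\beta_i$ begins with $\beta f$ for some edge $f$. In that case $r(\beta)$ is not a sink, and it is not regular because the sum is expanded. So $\varepsilon$ is an edge different from $f$, and the claim holds again. Thus
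$$x\beta\varepsilon=\sum_{\beta_i=\beta}t_i\,\alpha_i\varepsilon .$$
The paths $\alpha_i\varepsilon$ in this sum are distinct, they end at $v$, and none is shorter than $\alpha\varepsilon$. By \eqref{Product}, left multiplication by $(\alpha\varepsilon)^*$ sends $\alpha\varepsilon$ to $v$, and each of the others to $0$ or to a closed path at $v$.
\end{proof}

\section{The core and the centralizer of the diagonal}

We first describe the normal monomials, then show that they commute, and finally show that they span the centralizer of the diagonal.

\begin{definition}
The \emph{diagonal} $\Delta(E)$ is the subalgebra of $L$ generated by the idempotents $\alpha\alpha^*$. A monomial $m$ is \emph{normal} if $mm^*=m^*m$. As in \cite{GN}, the \emph{commutative core} $M_R(E)$ is the subalgebra generated by the normal monomials. We write
$$C=\{x\in L: xd=dx \text{ for all } d\in\Delta(E)\}.$$
\end{definition}

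Clearly $\Delta(E)\subseteq M_R(E)$. By \eqref{Product} the idempotents $\alpha\alpha^*$ commute, so $C$ is a subalgebra containing $\Delta(E)$. Since $\Delta(E)$ lies in degree $0$, the homogeneous components of an element of $C$ belong to $C$.

The next lemma is the description of normal monomials from \cite{NR} and \cite[Section 4]{GN}, with a scalar inserted to allow for zero divisors in $R$.

\begin{lemma}\label{Normal}
For paths $\alpha,\beta$ with the same range $v$, the following are equivalent:
\begin{itemize}
\item[(i)] $\alpha\beta^*$ is normal;
\item[(ii)] $t\alpha\alpha^*=t\beta\beta^*$ for some non-zero $t\in R$;
\item[(iii)] either $\alpha=\beta$, or one of $\alpha=\beta c^k$ and $\beta=\alpha c^k$ holds for some $k\ge1$ and some cycle $c$ at $v$ without exits.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (i) is (ii) with $t=1$, and (iii) implies (i) because $cc^*=v$. Assume (ii). Then $t\alpha\alpha^*\beta=t\beta\neq0$, so $\alpha$ and $\beta$ are comparable. If they differ, we may assume by symmetry that $\alpha=\beta\lambda$, where $\lambda$ is a closed path at $v$. Multiplying (ii) by $\beta^*$ on the left and by $\beta$ on the right gives $t\lambda\lambda^*=tv$. If $\lambda$ had an exit, Lemma \ref{Closed}(i) would provide a path $\gamma$ with $t\gamma=t\lambda\lambda^*\gamma=0$, contrary to Lemma \ref{Nonzero}. So (iii) follows from Lemma \ref{Closed}(ii).
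\end{proof}

\begin{proposition}\label{Commutative}
The algebra $M_R(E)$ is commutative and is contained in $C$.
\end{proposition}

\begin{proof}
We show that each normal monomial $m$ commutes with each $y\in C$. This is clear if $m\in\Delta(E)$. Otherwise, by Lemma \ref{Normal}, $m=\beta c^k\beta^*$ for some path $\beta$, some $k\in\mathbb Z$ and some cycle $c$ without exits at $v=r(\beta)$. Put $w=\beta^*y\beta\in vLv$. Since $y$ commutes with $\beta\beta^*$, we have $y\beta=\beta w$ and $\beta^*y=w\beta^*$. The algebra $vLv$ is commutative by Lemma \ref{Closed}(ii), so
$$ym=\beta wc^k\beta^*=\beta c^kw\beta^*=my.$$
Taking $y\in\Delta(E)$ shows that all normal monomials lie in $C$. We may then take $y$ to be a normal monomial, so they commute with one another.
\end{proof}

We come to the main result. The step from $tm\in C$ to $t\,mm^*=t\,m^*m$ in its proof is a condensed form of the computation in \cite[Lemma 4.8]{CGN}, which draws on \cite{Y}.

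\begin{theorem}[{\cite[Theorem 4.13]{GN}}]\label{Maximal}
For every graph $E$ and every commutative ring $R$ with identity,
$$M_R(E)=\{x\in L_R(E): xd=dx \text{ for all } d\in\Delta(E)\},$$
and $M_R(E)$ is a maximal commutative subalgebra of $L_R(E)$.
\end{theorem}

\begin{proof}
By Proposition \ref{Commutative}, $M_R(E)\subseteq C$. Suppose that $x\in C\setminus M_R(E)$, and write $x$ as an expanded sum. Subtracting the terms with normal monomials keeps $x$ in $C\setminus M_R(E)$. So we may assume that the sum, which is non-empty, contains no normal monomial.

Take $t\alpha\beta^*$ and $\varepsilon$ from Lemma \ref{Isolation}, and put $\mu=\alpha\varepsilon$, $\nu=\beta\varepsilon$ and $m=\mu\nu^*$. The element
$$\mu\mu^*\,x\,\nu\nu^*=tm+\sum_j u_j\,\mu\lambda_j\nu^*$$
lies in $C$. Each $\mu\lambda_j\nu^*$ has larger degree than $m$, so $tm\in C$. Commuting $tm$ first with $m^*m$ and then with $mm^*$, we get
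\begin{align*}
t\,mm^*&=(tm)(m^*m)m^*=(m^*m)(tm)m^*\\
&=m^*(tm)(mm^*)=m^*(mm^*)(tm)=t\,m^*m .
\end{align*}
By Lemma \ref{Normal}, $m$ is normal and the paths $\alpha\varepsilon$, $\beta\varepsilon$ are comparable. If $\varepsilon$ is a vertex, then $\alpha\beta^*=m$. If $\varepsilon$ is an edge, it occurs in neither $\alpha$ nor $\beta$, so comparability forces $\alpha=\beta$. In both cases $\alpha\beta^*$ is normal, a contradiction. Hence $M_R(E)=C$.

A commutative subalgebra containing $M_R(E)$ contains $\Delta(E)$, and therefore lies in $C=M_R(E)$. Together with Proposition \ref{Commutative}, this proves the last assertion.
\end{proof}

An example shows the roles of the expansion and of the extra edge.

\begin{example}
Let $E$ have a single vertex $v$, let $e$ and $f$ be distinct loops, and consider
$$x=e-(ee)e^*-(ef)f^*.$$
None of the three monomials is normal. If $e$ and $f$ are the only edges, the sum is not expanded, and expanding it shows that $x=0$. If there are infinitely many loops, the sum is expanded. Lemma \ref{Isolation} then selects the term $e=ev^*$ and a third loop $g$, and gives $(eg)^*xg=v$. Indeed $x\notin C$, since $xgg^*=egg^*\neq0=gg^*x$.
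\end{example}

\section{The General Uniqueness Theorem}

In this section Lemma \ref{Isolation} takes the place of the Reduction Theorem. Following \cite{GN}, call a path $\alpha$ \emph{distinguished} if there is a cycle $c$ without exits at $r(\alpha)$ and no edge of $\alpha$ starts on $c$. The vertices of such a cycle are distinguished paths of length $0$. Put $\omega_\alpha=\alpha c\alpha^*$, and for $q\in R[z,z^{-1}]$ put $q(\omega_\alpha)=\alpha q(c)\alpha^*$. These elements form the subalgebra $\langle\omega_\alpha\rangle$ of $M_R(E)$ generated by $\omega_\alpha$ and $\omega_\alpha^*$.

\begin{theorem}[{\cite[Theorem 5.2]{GN}}]\label{Uniqueness}
Let $E$ be any graph and $R$ any commutative ring with identity. For a ring homomorphism $\Phi:L_R(E)\to\mathcal A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi$ is injective;
\item[(ii)] $\Phi$ is injective on $M_R(E)$;
\item[(iii)] $\Phi$ has these two properties:
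\begin{itemize}
\item[(a)] $\Phi(tv)\ne0$ whenever $v\in E^0$ and $0\ne t\in R$;
\item[(b)] for each distinguished path $\alpha$, the map $q\mapsto\Phi(q(\omega_\alpha))$ is an isomorphism of $R[z,z^{-1}]$ onto $\Phi(\langle\omega_\alpha\rangle)$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii) For $t\neq0$ and $q\neq0$, the elements $tv$ and $q(\omega_\alpha)$ of $M_R(E)$ are non-zero. This follows from Lemmas \ref{Nonzero} and \ref{Closed}(ii), since $\alpha^*q(\omega_\alpha)\alpha=q(c)$.

(iii) $\Rightarrow$ (i) Suppose that $\ker\Phi\ne0$. By Remark \ref{Expand} and Lemma \ref{Isolation}, $\ker\Phi$ contains an element
$$y=tv+\sum_{j=1}^hu_j\lambda_j,$$
where $v$ is a vertex, $t\neq0$, and the $\lambda_j$ are closed paths at $v$. Among all such expressions, at all vertices, choose one with $h$ least. By (a), $h\ge1$.

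If $\lambda_1$ has an exit, Lemma \ref{Closed}(i) gives a path $\gamma$ starting at $v$ with $\gamma^*\lambda_1=0$. Then
$$\gamma^*y\gamma=t\,r(\gamma)+\sum_{j=2}^hu_j\,\gamma^*\lambda_j\gamma\in\ker\Phi .$$
As $\lambda_j\gamma$ is longer than $\gamma$, each $\gamma^*\lambda_j\gamma$ is $0$ or a closed path at $r(\gamma)$. This contradicts the choice of $h$.

If $\lambda_1$ has no exit, then by Lemma \ref{Closed}(ii) the vertex $v$ is distinguished and $y=q(\omega_v)$ for some $q$. Here $q\ne0$, because the component of $y$ in degree $0$ is $tv\neq0$. This contradicts (b).
\end{proof}

\begin{remark}
In \cite{GN}, condition (b) is worded as the existence of a $*$-isomorphism between the $R$-algebras $\Phi(\langle\omega_\alpha\rangle)$ and $R[z,z^{-1}]$, and the proof there uses the canonical one. The two readings agree, by the following standard argument.

The image of $\Phi$ is an $R$-algebra under $t\Phi(a)=\Phi(ta)$; this is well defined because $ta=(tp)a$ for a suitable finite sum $p$ of vertices. Suppose that there is any $R$-algebra isomorphism $\Phi(\langle\omega_\alpha\rangle)\to R[z,z^{-1}]$. Composing it with the map in (b) gives a surjective $R$-algebra endomorphism $\theta$ of $R[z,z^{-1}]$. Let $\theta(q)=0$. Let $R_0$ be the unital subring of $R$ generated by the coefficients of $q$, of $\theta(z^{\pm1})$, and of chosen preimages of $z^{\pm1}$. Then $\theta$ restricts to a surjective endomorphism of the Noetherian ring $R_0[z,z^{-1}]$. Such an endomorphism is injective, since the kernels of its powers stabilize. Hence $q=0$, and (b) holds.
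\end{remark}

The two classical uniqueness theorems \cite[Theorems 5.3 and 6.5]{T} have not been used above, and they now follow at once.

\begin{corollary}
Let $\Phi:L_R(E)\to\mathcal A$ be a ring homomorphism with $\Phi(tv)\neq0$ whenever $v\in E^0$ and $0\ne t\in R$. Suppose that every cycle of $E$ has an exit, or that $\mathcal A$ is $\mathbb Z$-graded and $\Phi$ preserves degrees. Then $\Phi$ is injective.
\end{corollary}

\begin{proof}
In the first case there are no distinguished paths, so Theorem \ref{Uniqueness} applies. In the second, a non-zero kernel would contain an element of the form \eqref{Shape}, and hence its component $tv$ of degree $0$.
\end{proof}

\begin{thebibliography}{AMMS}

\bibitem[AAS]{AAS} G. Abrams, P. Ara, M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Mathematics 2191, Springer, 2017.

\bibitem[AA1]{AA1} G. Abrams, G. Aranda Pino, The Leavitt path algebra of a graph, \emph{J. Algebra} \textbf{293} (2005), 319--334.

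\bibitem[AA2]{AA2} G. Abrams, G. Aranda Pino, The Leavitt path algebras of arbitrary graphs, \emph{Houston J. Math.} \textbf{34} (2008), 423--442.

\bibitem[AMP]{AMP} P. Ara, M. A. Moreno, E. Pardo, Nonstable $K$-theory for graph algebras, \emph{Algebr. Represent. Theory} \textbf{10} (2007), 157--178.

\bibitem[ACHR]{ACHR} G. Aranda Pino, J. Clark, A. an Huef, I. Raeburn, Kumjian-Pask algebras of higher-rank graphs, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 3613--3641.

\bibitem[AMMS]{AMMS} G. Aranda Pino, D. Mart\'{\i}n Barquero, C. Mart\'{\i}n Gonz\'alez, M. Siles Molina, The socle of a Leavitt path algebra, \emph{J. Pure Appl. Algebra} \textbf{212} (2008), 500--509.

\bibitem[BS]{BS} N. Brownlowe, A. P. W. S{\o}rensen, Leavitt $R$-algebras over countable graphs embed into $L_{2,R}$, \emph{J. Algebra} \textbf{454} (2016), 334--356; arXiv:1503.08705.

\bibitem[CEP]{CEP} L. O. Clark, R. Exel, E. Pardo, A generalised uniqueness theorem and the graded ideal structure of Steinberg algebras, arXiv:1609.02873.

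\bibitem[CGN]{CGN} L. O. Clark, C. Gil Canto, A. Nasr-Isfahani, The cycline subalgebra of a Kumjian-Pask algebra, \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 1969--1980; arXiv:1603.00508.

\bibitem[GN]{GN} C. Gil Canto, A. Nasr-Isfahani, The commutative core of a Leavitt path algebra, \emph{J. Algebra} \textbf{511} (2018), 227--248; arXiv:1510.03992.

\bibitem[HL]{HL} R. Hazrat, H. Li, A note on the centraliser of a subalgebra of Steinberg algebra, arXiv:1912.01932.

\bibitem[NR]{NR} G. Nagy, S. Reznikoff, Abelian core of graph algebras, \emph{J. Lond. Math. Soc.} (2) \textbf{85} (2012), 889--908.

\bibitem[T]{T} M. Tomforde, Leavitt path algebras with coefficients in a commutative ring, \emph{J. Pure Appl. Algebra} \textbf{215} (2011), 471--484.

\bibitem[Y]{Y} D. Yang, Cycline subalgebras of $k$-graph $C^*$-algebras, \emph{Proc. Amer. Math. Soc.} \textbf{144} (2016), 2959--2969.

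\end{thebibliography}

\end{document}
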